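\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\newcommand{\exampleregion}{%
\foreach \px/\py in {0/-1,1/0,2/1}
  {\fill[black!25] (\px,\py)--++(0,1)--++(1,0)--cycle;}
\foreach \px/\py in {0/-2,1/-1,2/0,3/1}
  {\fill[black!25] (\px,\py) rectangle ++(1,1);}
\foreach \px/\py in {1/-2,2/-1,3/0}
  {\fill[black!25] (\px,\py)--++(1,0)--++(0,1)--cycle;}
\draw[very thick] (0,0)--(0,1)--(1,1)--(1,2)--(4,2)--(4,-1)
  --(3,-1)--(3,-2)--(0,-2)--cycle;
\draw (1,1)--(4,1) (0,0)--(4,0) (0,-1)--(3,-1);
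\fill (2,2) circle (2pt) node[above]{$A$};
\fill (4,0) circle (2pt) node[right]{$B$};
\fill (2,-2) circle (2pt) node[below]{$C$};
\fill (0,0) circle (2pt) node[left]{$D$};}

\begin{document}
\title[A short proof of a generalized Aztec diamond theorem]
{A short proof of Lai's generalization of the Aztec diamond theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai showed that the tilings of generalized Douglas regions, which include the
Aztec diamonds, are counted by powers of $2$. We prove this by a change of
basis, with no induction. The Kasteleyn matrix of such a region acts on
homogeneous polynomials by multiplication by $x+y$, $x-y$ and $1$. After a
linear change of the variables $x$ and $y$, its determinant has a single
nonzero term.
\end{abstract}
\maketitle

\section{Introduction}

We work on the square lattice with some of its southwest-to-northeast diagonals
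drawn in; the word \textit{diagonal} always refers to this direction. The lines
cut the plane into \textit{cells}, which are unit squares and halves of unit
squares. Two cells with a common edge form a \textit{tile}, and $\M(R)$ denotes
the number of \textit{tilings} of a finite union of cells $R$, that is, of
partitions of $R$ into tiles. Equivalently, $\M(R)$ counts the perfect matchings
of the \textit{dual graph} of $R$, which has a vertex for each cell and an edge
for each tile.

With no diagonals drawn in, the tiles are dominoes. The \textit{Aztec diamond}
of order $n$ consists of the unit squares inside $|x|+|y|\le n+1$.

\begin{theorem}[Elkies, Kuperberg, Larsen and Propp \cite{EKLP}]\label{aztec}
The Aztec diamond of order $n$ has $2^{n(n+1)/2}$ tilings.
\end{theorem}

Douglas found a counterpart for a family of regions $D(n)$, specified below, on
the lattice in which alternate diagonals are drawn in.

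\begin{theorem}[Douglas \cite{Doug}]\label{douglas}
The region $D(n)$ has $2^{2n(n+1)}$ tilings.
\end{theorem}

Lai \cite{LaiI} allowed any spacing of the diagonals. Given positive integers
$a,d_1,\dots,d_k$, take $k+1$ lattice diagonals whose successive distances, from
the top and in units of $\sqrt2/2$, are $d_1,\dots,d_k$. Call the first one
$\ell$ and the last one $\ell'$, and draw in only the other $k-1$. Color the
cells so that every tile has one black and one white cell, the squares on $\ell$
being white.

Choose lattice points $A$ and $D$ on $\ell$, with $D$ at distance $a\sqrt2$ to
the southwest of $A$. The \textit{northeastern boundary} is the path of unit
steps east and south that starts at $A$, keeps black cells on its
right,\footnote{We follow the wording of \cite{LaiII}. The arXiv version of
\cite{LaiI} has ``left'' here, but its Section 2 makes clear that the black
cells are on the inner side of the boundary.} and stops at a point $B$ of
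$\ell'$. Its mirror image in the perpendicular bisector of $AD$ is the
\textit{southwestern boundary}, which leads from $D$ to a point $C$ of $\ell'$.
The \textit{northwestern} and \textit{southeastern boundaries} are the zigzags
around the outside of the unit squares crossed by $AD$ and by $BC$. These four
paths enclose the \textit{generalized Douglas region} $D_a(d_1,\dots,d_k)$; see
Figure \ref{example}.

\begin{remark}
As in \cite{LaiI}, it is part of the definition that the squares on $\ell'$ are
white and that the northeastern and southwestern boundaries are disjoint. In
particular, the boundary of the region is a simple closed path.
\end{remark}

A \textit{row} is the set of all cells of the region that have one color and lie
along one diagonal. It consists of squares crossed by that diagonal, or of
triangles based on it. The \textit{width} of the region is the number of squares
in the row on $\ell'$. A black cell is \textit{regular} if it is a square or an
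up-pointing triangle (the northwestern half of a unit square). Thus a black cell
is regular exactly when its western side is vertical.

\begin{theorem}[Lai \cite{LaiI}]\label{main}
Let $\cD=D_a(d_1,\dots,d_k)$ be a generalized Douglas region whose vertices $B$
and $D$ are at the same height. If $\cD$ has width $w$ and contains $\cC$
regular cells, then
\begin{equation}\label{maineq}
\M(\cD)=2^{\cC-w(w+1)/2}.
\end{equation}
\end{theorem}

Theorem \ref{aztec} is the case of $D_n(2n)$. Theorem \ref{douglas} is the case
of $D(n)=D_{2n}(1,2,\dots,2,1)$, where $2$ occurs $2n-1$ times.

Lai has proved Theorem \ref{main} by subgraph replacements \cite{LaiH}, by
Schr\"oder paths with barriers \cite{LaiI}, and by graphical condensation
\cite{LaiII}. Each of these proofs passes through a sequence of other graphs or
regions and uses Theorem \ref{aztec} as an input, and the last two divide into
several cases. The dual graphs are pieces of square-hexagon lattices, so the
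theorem can also be approached through the general partition function formulas
of \cite{BBCCR} and \cite{BL}, which rest on vertex operators and on Schur
functions.

Our purpose is to give a proof that stays inside the given region and needs no
induction and no earlier enumeration. We write $\M(\cD)$ as a Kasteleyn
determinant and label the cells by monomials. A change of variables then gives
weight $0$ to all tilings but one, and the remaining tiling has a factor $2$ for
each regular cell above $BD$.

The closest earlier argument that we know is due to Kuperberg
\cite[Theorem 16]{Kup02}, who used matrices of binomial coefficients to find the
Smith normal form of the Kasteleyn matrix of the Aztec diamond. Such matrices
represent the substitutions used below, so for $k=1$ our proof is a variant of
his. A related proof of Theorem \ref{aztec}, due to Zare, factors the matrix of
Delannoy numbers (see \cite[Section 3]{CK}), and Kuperberg \cite{Kup94} had
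earlier applied $\mathfrak{sl}_2$ to the Kasteleyn matrices of hexagons. What we
add is that, in terms of polynomials, the change of basis is unaffected by
drawn-in diagonals, wherever they are placed, and that it can be chosen to leave
one tiling, from which the exponent in \eqref{maineq} is read off.

\begin{figure}\centering
\begin{tikzpicture}[scale=1.1]
\exampleregion
\draw (1,-2)--(1,1) (2,-2)--(2,2) (3,-1)--(3,2) (0,-1)--(3,2) (1,-2)--(4,1);
\begin{scope}[font=\scriptsize]
\foreach \px/\py/\lab in
  {0/0/x,1/1/y,2/-2/x,3/-1/y,0/-2/x^3,1/-1/x^2y,2/0/xy^2,3/1/y^3}
  {\node at (\px+0.5,\py+0.5) {$\lab$};}
\foreach \px/\py/\lab in {0/-1/x^2,1/0/xy,2/1/y^2,1/-2/x^2,2/-1/xy,3/0/y^2}
  {\node at (\px+0.29,\py+0.73) {$\lab$};
   \node at (\px+0.72,\py+0.27) {$\lab$};}
\end{scope}
\begin{scope}[xshift=5.6cm]
\exampleregion
\draw (1,0)--(3,2) (3,0)--(3,1) (1,-1)--(1,0) (1,-2)--(3,0);
\foreach \px/\py in {2.3/1.7,3.5/1.5,1.3/0.7,2.5/0.5}
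  {\node at (\px,\py) {$2$};}
\end{scope}
\end{tikzpicture}
\caption{The region $D_2(1,2,1)$, with $w=2$ and $\cC=7$. Left: the monomials
attached to its cells. Right: the only tiling that survives the change of
variables; its weight is $2^4$.}
\label{example}
\end{figure}

\section{Structure of generalized Douglas regions}

From now on $\cD$ is as in Theorem \ref{main}. Its cells along the northwestern
and southeastern boundaries are white. Those along the northeastern boundary are
black, and so are those along the southwestern boundary, because the reflection
preserves each row. We number the cells of every row $0,1,2,\dots$ from
southwest to northeast.

\begin{lemma}\label{rows}
If a white row of $n$ cells is adjacent to a black row, then the adjacencies
between them follow one of three patterns, where $0\le i<n$.
\begin{enumerate}
\item[(a)] The black row has $n+1$ cells, and white cell $i$ has black cell $i$
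to its south and black cell $i+1$ to its east.
\item[(b)] The black row has $n+1$ cells, and white cell $i$ has black cell $i$
to its west and black cell $i+1$ to its north.
\item[(c)] The black row has $n$ cells, and white cell $i$ and black cell $i$
are the halves of a unit square.
\end{enumerate}
\end{lemma}

\begin{proof}
Two rows along the same diagonal follow (c). Otherwise the rows lie along
consecutive diagonals. The part of $\cD$ between these diagonals is a chain of
half-squares, taken alternately from the two rows. It runs from the southwestern
to the northeastern boundary, so both of its ends are black. This gives (a) if
the white row is the upper one, and (b) if it is the lower one.
\end{proof}

The horizontal lattice lines cut $\cD$ into \textit{strips}, which we read from
west to east. Part (a) of the next lemma was observed in
\cite[Section 2]{LaiI}.

\begin{lemma}\label{strips}
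\textup{(a)} A strip above $BD$ starts with a white cell and ends with a black
one. A strip below $BD$ starts with a black cell and ends with a white one.

\textup{(b)} Exactly $w(w+1)/2$ regular cells lie below $BD$.
\end{lemma}

\begin{proof}
(a) Since $BD$ is horizontal, the strips above it join the northwestern boundary
to the northeastern one, and those below it join the southwestern boundary to
the southeastern one.

(b) The rows of regular cells are the black rows in pattern (a) of Lemma
\ref{rows}. They are the ones that start at a vertical step of the southwestern
boundary and, by symmetry, end just under a horizontal step of the northeastern
boundary. There are $w$ such vertical steps, as $C$ is $w$ units lower than $B$
and $D$. The row at the $j$-th of them starts in the $j$-th strip below $BD$ and
climbs one strip with each cell. The northeastern boundary never goes below
$BD$, so this row has exactly $j$ cells below $BD$. Now sum over $j=1,\dots,w$.
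\end{proof}

Colors alternate along a strip, so by part (a) each strip, and hence $\cD$, has
equally many black and white cells.

\section{Kasteleyn matrices and linear forms}

Let $f=\alpha x+\beta y$ and $g=\gamma x+\delta y$ be real linear forms. Give a
tile the weight $1$ if its cells meet along a diagonal. Otherwise give it the
weight $\alpha$, $\beta$, $\gamma$ or $\delta$, according as its black cell lies
to the south, east, west or north of its white cell. Let $K(f,g)$ be the square
matrix whose $(b,v)$ entry, for a black cell $b$ and a white cell $v$ of $\cD$,
is the weight of the tile $b\cup v$, or $0$ if $b$ and $v$ are not adjacent.
Then $\det K(f,g)$ is a signed sum, over the tilings of $\cD$, of the products
of the weights of their tiles.

The signs are controlled by the classical rule of Kasteleyn \cite{Kas} and
Percus \cite{Per}, which we recall with its usual proof.

\begin{lemma}\label{kasteleyn}
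Let $G$ be a connected plane bipartite graph with color classes of equal size,
whose bounded faces are bounded by cycles. Give the edges signs $\pm1$ whose
product around each bounded face of length $2m$ is $(-1)^{m+1}$. Then all
perfect matchings contribute with the same sign to the determinant of the signed
bipartite adjacency matrix of $G$.
\end{lemma}

\begin{proof}
Two perfect matchings differ along disjoint cycles, so it suffices to compare
two that differ along one cycle, of length $2m$ say. Suppose it has $V$
vertices, $E$ edges and $F$ faces strictly inside. The $V$ vertices are matched
among themselves, so $V$ is even, and $E+F$ is odd by Euler's formula $V-E+F=1$.
The lengths of the $F$ faces add up to $2E+2m$. Multiplying over these faces
shows that the signs on the cycle have product $(-1)^{E+m+F}=(-1)^{m+1}$. This
cancels the sign of the $m$-cycle by which the two permutations differ.
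\end{proof}

\begin{proposition}\label{count}
We have $\M(\cD)=|\det K(x+y,\,x-y)|$.
\end{proposition}

\begin{proof}
All weights are $\pm1$, and we check the hypothesis of Lemma \ref{kasteleyn}.
Each bounded face of the dual graph surrounds an interior lattice point $P$. An
edge of this face is negative exactly when it crosses one of the two horizontal
unit segments at $P$ and the cell above that segment is black. If $P$ is on no
drawn-in diagonal, the face has length $4$, and the two cells above the segments
are adjacent, so one edge is negative. Otherwise the face has length $6$, and
these two cells are separated by a triangle. They then have the same color, so
zero or two edges are negative.
\end{proof}

A \textit{shear} is a substitution $x\mapsto x+ty$ (fixing $y$) or
$y\mapsto y+tx$ (fixing $x$), where $t$ is real.

\begin{proposition}\label{shear}
For every shear $\sigma$, we have $\det K(\sigma f,\sigma g)=\det K(f,g)$.
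\end{proposition}

\begin{proof}
In a row of $n$ cells, identify cell $i$ with the monomial $x^{n-1-i}y^i$, as in
Figure \ref{example}. A linear combination of white cells is then a list of
homogeneous polynomials, one for each white row, and likewise for black cells.
By Lemma \ref{rows}, the block of $K(f,g)$ from a white row to an adjacent black
row is multiplication by $f$, by $g$ or by $1$, in patterns (a), (b) and (c)
respectively. All other blocks are zero.

Let $S_\circ$ and $S_\bullet$ apply $\sigma$ to every polynomial in a white list
and in a black list, respectively. Substitution respects products, so
\[
K(\sigma f,\sigma g)\,S_\circ=S_\bullet\,K(f,g).
\]
On the monomials of any fixed degree, a shear acts by a triangular matrix with
ones on the diagonal. Hence $\det S_\circ=\det S_\bullet=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
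Apply two shears:
\[
(x+y,\;x-y)\ \xrightarrow{\ x\mapsto x+y\ }\ (x+2y,\;x)\
\xrightarrow{\ y\mapsto y-x/2\ }\ (2y,\;x).
\]
By Propositions \ref{count} and \ref{shear},
\begin{equation}\label{reduced}
\M(\cD)=|\det K(2y,\,x)|.
\end{equation}
The weights are now $\alpha=\delta=0$, $\beta=2$ and $\gamma=1$, so a tiling
contributes to \eqref{reduced} only if each of its tiles lies within a strip. A
strip is a chain of an even number of cells and has just one tiling, which pairs
the first cell with the second, the third with the fourth, and so on. Thus the
determinant has a single nonzero term.

We find its weight from Lemma \ref{strips}(a). Below $BD$, each black cell is
paired with the cell after it, and every tile has weight $1$. Above $BD$, each
black cell is paired across its western side. The tile has weight $2$ if that
side is vertical, that is, if the cell is regular, and weight $1$ otherwise.
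Hence $\M(\cD)=2^N$, where $N$ is the number of regular cells above $BD$. By
Lemma \ref{strips}(b), $N=\cC-w(w+1)/2$.
\end{proof}

\section{Concluding remarks}

The same proof gives a weighted formula. For positive
$\alpha,\beta,\gamma,\delta$, the sign check in Proposition \ref{count} shows
that the total weight of the tilings of $\cD$ is
$|\det K(\alpha x+\beta y,\,\gamma x-\delta y)|$. Put
$\Delta=\alpha\delta+\beta\gamma$. The linear substitution taking this pair of
forms to $(\Delta y,\,x)$ has determinant $1$, so it is a product of shears. The
total weight is therefore
\[
(\alpha\delta+\beta\gamma)^{\cC-w(w+1)/2}.
\]
For Aztec diamonds this is a case of a formula of Stanley (see
\cite[Section 5]{Ciucu}). In particular, the base $2$ in \eqref{maineq} is the
determinant of the pair of forms $x-y$, $x+y$.

\begin{thebibliography}{99}

\bibitem{BBCCR}
C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel and S. Ramassamy,
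\emph{Dimers on rail yard graphs},
Ann. Inst. Henri Poincar\'e D \textbf{4} (2017); arXiv:1504.05176.

\bibitem{BL}
C. Boutillier and Z. Li,
\emph{Limit shape and height fluctuations of random perfect matchings on
square-hexagon lattices},
Ann. Inst. Fourier \textbf{71} (2021); arXiv:1709.09801.

\bibitem{Ciucu}
M. Ciucu, \emph{Perfect matchings and perfect powers},
J. Algebraic Combin. \textbf{17} (2003); arXiv:math/0501521.

\bibitem{CK}
M. Ciucu and C. Krattenthaler,
\emph{Boundary dents, the arctic circle and the arctic ellipse},
arXiv:2308.06863.

\bibitem{Doug}
C. Douglas, \emph{An illustrative study of the enumeration of tilings:
conjecture discovery and proof techniques}, manuscript, 1996.

\bibitem{EKLP}
N. Elkies, G. Kuperberg, M. Larsen and J. Propp,
\emph{Alternating-sign matrices and domino tilings, I and II},
J. Algebraic Combin. \textbf{1} (1992), 111--132 and 219--234.

\bibitem{Kas}
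P. W. Kasteleyn, \emph{Graph theory and crystal physics},
in Graph Theory and Theoretical Physics, Academic Press, 1967, 43--110.

\bibitem{Kup94}
G. Kuperberg,
\emph{Symmetries of plane partitions and the permanent-determinant method},
J. Combin. Theory Ser. A \textbf{68} (1994), 115--151.

\bibitem{Kup02}
G. Kuperberg, \emph{Kasteleyn cokernels},
Electron. J. Combin. \textbf{9} (2002), R29; arXiv:math/0108150.

\bibitem{LaiH}
T. Lai, \emph{Enumeration of hybrid domino-lozenge tilings},
J. Combin. Theory Ser. A \textbf{122} (2014); arXiv:1309.5376.

\bibitem{LaiI}
T. Lai, \emph{A generalization of Aztec diamond theorem, part I},
Electron. J. Combin. \textbf{21}(1) (2014), P1.51; arXiv:1310.0851.

\bibitem{LaiII}
T. Lai, \emph{A generalization of Aztec diamond theorem, part II},
Discrete Math. \textbf{339} (2016); arXiv:1310.1156.

\bibitem{Per}
J. K. Percus, \emph{One more technique for the dimer problem},
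J. Math. Phys. \textbf{10} (1969), 1881.

\end{thebibliography}

\end{document}
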